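\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HZ}{H\underline{\mathbb{Z}}}
\newcommand{\A}{\mathcal{A}_\star}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bt}{\bar{\tau}}
\newcommand{\bx}{\bar{\xi}}
\newcommand{\tE}{\widetilde{E}G}
\newcommand{\half}[1]{\lfloor #1/2\rfloor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\wt}{wt}

\title[The $C_2$-Equivariant Brown--Gitler Property]{The Brown--Gitler Property for $C_2$-Integral Brown--Gitler Spectra}
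\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Finite $2$-local $C_2$-equivariant integral Brown--Gitler spectra are constructed from Thom spectra, and the degrees in $RO(C_2)$ in which their homology surjects onto the Bredon homology of every $C_2$-space are determined completely. The spectra are also characterized up to equivalence. The same results are obtained mod $2$. This answers a question of Li, Petersen and Tatum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Brown and Gitler \cite{BG} introduced finite approximations to $H\F$ with two features. The homology of the $k$th one is the part of the dual Steenrod algebra of weight at most $k$, and every mod $2$ homology class of a space in degree at most $2k+1$ lifts to it. The second feature is called the Brown--Gitler property. Work of Mahowald \cite{Mah77}, Brown--Peterson \cite{BP} and Cohen \cite{Coh} identifies these spectra with Thom spectra over the May--Milgram filtration of $\Omega^2S^3$.

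Integral versions appear in Mahowald's splitting of $bo\wedge bo$ \cite{Mah81} and were studied further in \cite{Shi,GJM}. Cohen--Davis--Goerss--Mahowald \cite[Theorem~1.5]{CDGM} gave a Thom spectrum model and proved three things about it: it has the expected homology, it has pairings, and (at the prime $2$) the $n$th spectrum surjects onto the integral homology of any space through degree $4n+3$.

For the group $C_2$, Behrens--Wilson \cite{BW} showed that $H\underline{\mathbb F}_2$ is a Thom spectrum over $\Omega^\rho S^{\rho+1}$, and Hahn--Wilson \cite{HW} proposed defining Brown--Gitler spectra by filtering such models. Li--Petersen--Tatum \cite{LPT} carried this out integrally, obtaining $2$-complete analogues of the first two parts of the theorem of \cite{CDGM}. They later used these spectra to split $ku_\R\wedge ku_\R$ \cite{LPT2}. In the final remark of \cite{LPT} they ask whether the third part has an analogue, or whether some other criterion determines the spectra. The closest result we know of concerns the zeroth spectrum, the sphere, and the single space $S^0$: Guo et al.\ \cite{Guo} compute the $RO(C_2)$-graded Hurewicz images of $H\underline{\mathbb F}_2$ and $\HZ$.

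This paper answers both questions. We find the exact set of degrees in $RO(C_2)$ in which surjectivity holds for all spaces, and we give a criterion that determines the spectra. The set of degrees is not the one suggested by the classical case. For example, the $k$th mod $2$ spectrum fails to have the property in degree $k\rho$ for every $k\geq1$, but has it in degree $k\rho+2\sigma-1$.

\section{Statement of Theorems}

Throughout, $G=C_2$, $\sigma$ is the sign representation and $\rho=1+\sigma$. All spectra are $2$-local, $H=H\underline{\mathbb F}_2$, and $\HZ$ means $H\underline{\Z}_{(2)}$. Spaces are $G$-CW complexes, and the homology of a pointed space is reduced. For $V=p+q\sigma$ put $|V|=p+q$. We write $U\leq V$ if $V-U$ is an actual representation. Let $P=B_G\Sigma_2$.

By Hu--Kriz \cite[\S6]{HK}, the dual Steenrod algebra, written in conjugate generators, is
\[
\A=H_\star H=H_\star[\bt_0,\bt_1,\dots,\bx_1,\bx_2,\dots]/(\bt_i^2=a\bt_{i+1}+u\bx_{i+1}),
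\]
where $|\bx_i|=(2^i-1)\rho$ and $|\bt_i|=(2^i-1)\rho+1$. It is free over $H_\star$ on the monomials in which no $\bt_i$ is repeated. Set $\wt(\bt_i)=\wt(\bx_i)=2^i$. The monomials of even weight span $H_\star\HZ$ (see \cite[\S2]{LPT} and \cite{Orm}). Let $\N_k$ be the span of the monomials of weight $\leq k$, and let $\N^0_n=\N_{2n}\cap H_\star\HZ$.

For $k\geq0$ define
\[
\cR(k)=\left\{(p,q)\in\Z^2 \;\middle|\; \binom{k+2-q}{l}\text{ is even for } 2k+2-p-q\leq l\leq p+q\right\}.
\]
Here $\binom ml$ is the coefficient of $x^l$ in the power series $(1+x)^m$.

\begin{theorem}\label{thm:int}
For $n\geq0$ there are finite $2$-local $C_2$-spectra $B_0(n)$ and maps $g\colon B_0(n)\to\HZ$ with the following properties.
\begin{itemize}
\item[(i)] The map $g_\star$ is an isomorphism from $H_\star B_0(n)$ onto $\N_n^0$.
\item[(ii)] The product of $\HZ$ lifts to pairings $B_0(m)\wedge B_0(n)\to B_0(m+n)$.
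\item[(iii)] Let $V=p+q\sigma$. The map $B_0(n)_VX\to\HZ_VX$ is onto for every pointed $C_2$-space $X$ if and only if
\[
p\leq2n+1,\qquad p+q\leq4n+3,\qquad\text{and}\qquad(\lceil p/2\rceil-1,\lceil q/2\rceil)\in\cR(n).
\]
\item[(iv)] For $U=(2n+1)\rho+\sigma$ and all $r\geq 0$, the map $B_0(n)_U(P^r_+)\to\HZ_U(P^r_+)$ is onto. Any finite spectrum over $\HZ$ with this property and property {\rm(i)} is equivalent to $B_0(n)$ over $\HZ$.
\end{itemize}
\end{theorem}

After $2$-completion, (i) and (ii) give the main theorem of \cite{LPT}. When $p\geq0$, Lemma~\ref{lem:pascal} turns the condition in (iii) into
\[
\bigl(p\leq2n,\ \ q\leq2n+4,\ \ p+q\leq4n+3\bigr)\qquad\text{or}\qquad\bigl(p\leq2n+1,\ \ p+q\leq2n+1\bigr).
\]
Taking $X=G_+\wedge Y$ recovers the whole classical range. We deduce Theorem~\ref{thm:int} from the proof of its mod $2$ counterpart.

\begin{theorem}\label{thm:mod2}
There are finite $2$-local $C_2$-spectra $B(0)\to B(1)\to\cdots$ with colimit $H$ and with the following properties.
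\begin{itemize}
\item[(i)] $H_\star B(k)$ maps isomorphically onto $\N_k$.
\item[(ii)] The product of $H$ lifts to pairings $B(k)\wedge B(l)\to B(k+l)$, and $B(k)/B(k-1)\simeq\Sigma^{m\rho+\epsilon}B(m)$ for $k=2m+\epsilon$ with $\epsilon\in\{0,1\}$.
\item[(iii)] The map $B(k)_{p+q\sigma}X\to H_{p+q\sigma}X$ is onto for every pointed $C_2$-space $X$ if and only if $p\leq k$ and $(p,q)\in\cR(k)$.
\item[(iv)] The map $B(k)_{k\rho}(P^r_+)\to H_{k\rho}(P^r_+)$ is onto for all $r$. This property and {\rm(i)} determine $B(k)$ among finite spectra over $H$.
\end{itemize}
\end{theorem}

\subsection{Structure of Argument}

Section~\ref{sec:prelim} contains preliminaries, and Section~\ref{sec:thom} constructs the spectra. The integral construction is a stable form of the induction used in \cite{CDGM,LPT}.

In Section~\ref{sec:KP} we show that, in a range, the Adams $E_2$-term for $B(k)\wedge Z$ is generated by transfers of classes of filtration zero. The nonequivariant algebra behind this goes back to Singer \cite{Sin}, Lannes--Zarati \cite{LZ} and Goerss \cite{Goe}; the statement for $\Ext^1$ is in Kuhn \cite{Kuhn}. In Section~\ref{sec:proj} we lift the homology of $P$ and prove the characterizations. The use of the quadratic construction there follows Brown--Peterson \cite{BP}, and the characterizations are modeled on \cite{BP,HuKu}.

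In Section~\ref{sec:spaces} we view an Adams differential as a natural operation on the homology of spaces and show that it is detected on spaces built from $P$. This proves the mod $2$ property in degree $k\rho+2\sigma-1$. Section~\ref{sec:main} treats integral coefficients, the remaining degrees, and sharpness.

\section{Equivariant Preliminaries}\label{sec:prelim}

\subsection{Coefficients}
Write $Y^e$ for the underlying spectrum of $Y$, $\Phi Y$ for its geometric fixed points, and $\DD Y$ for its dual. Let $h=[G]\in\pi_0S$. Then $ah=0$, and $h$ acts as $2$ on $\HZ$.

We have $H_\star=\F[a,u]\oplus NC$ with $|a|=-\sigma$ and $|u|=1-\sigma$ \cite{HK}. The negative cone $NC$ is the $a$-torsion. It has one generator in each degree $p+q\sigma$ with $p\leq-2$ and $p+q\geq0$. In these degrees $q\geq2$ and $q-p\geq4$. The pairing into $H_{2\sigma-2}=\F$ gives a natural isomorphism
\begin{equation}\label{eq:dual}
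H^{U+2-2\sigma}X\cong\operatorname{Hom}(H_UX,\F),
\end{equation}
since both sides are cohomology theories and they agree on $S^0$ for all $U$.

For a free $G$-space $X$ we have $H_V(X_+)=H_{|V|}(X/G;\F)$. The same holds for $\HZ$, with coefficients twisted by the $q$th power of the sign. The group $H_V(EG_+)$ is $\F$ for $|V|\geq0$ and zero otherwise. Its generators are the classes $u^ms_l$ with $m\in\Z$ and $l\geq1$, where $s_l\in\pi_{l\sigma-1}(EG_+)$ is the class of the unit sphere $S(l\sigma)$. Also
\[
H_\star(\tE\wedge Y)=a^{-1}H_\star Y=\F[a^{\pm1},u]\otimes H_*(\Phi Y;\F).
\]
We use three standard facts.
\begin{itemize}
\item[(F1)] An $H_\star$-isomorphism between bounded below spectra of finite type is an equivalence.
\item[(F2)] If $Y$ is connective, maps from $Y$ to $H$ or $\HZ$ correspond bijectively to $G$-invariant homomorphisms from $\pi_0Y^e$ to $\F$ or $\Z_{(2)}$.
\item[(F3)] If $Y^e$ is $(p+q)$-connected and $\Phi Y$ is $p$-connected, then $\pi_{p+q\sigma}Y=0$.
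\end{itemize}

\subsection{The weight filtration}
In $\A$ we have $\eta_R(u)=u+a\bt_0$ and
\[
\Delta\bx_k=\sum_{i=0}^k\bx_i\otimes\bx_{k-i}^{2^i},\qquad
\Delta\bt_k=1\otimes\bt_k+\sum_{i=0}^k\bt_i\otimes\bx_{k-i}^{2^i}.
\]
Thus $\N_k$ is a subcomodule. We set $\N_{-1}=0$ and $\N_\infty=\A$. The classes $\bt_i$ and $\bx_i$ restrict to $\zeta_{i+1}$ and $\zeta_i^2$, where the $\zeta_i$ are the conjugate Milnor generators.

For any spectrum $Z$, the Hurewicz map $\eta\colon H_\star Z\to H_\star(H\wedge Z)=\A\otimes H_\star Z$ is an isomorphism onto the primitives, with inverse given by the counit. (Tensor products of comodules are over $H_\star$.) We say that $x\in H_\star Z$ has \emph{weight $\leq k$} if $\eta(x)\in\N_k\otimes H_\star Z$. Weight is subadditive under external products.

For $j=2m+\epsilon$ with $\epsilon\in\{0,1\}$, put
\[
\delta_j=m\rho+\epsilon,\qquad e_j=m\rho+\epsilon\sigma,\qquad\text{so that}\quad\delta_j+e_j=j\rho,\quad\delta_j=e_{j-1}+1.
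\]
Let $\omega_j\colon\A\to\Sigma^{\delta_j}H_\star$ take the coefficient of $\bt_0^\epsilon\bx_1^m$. We also write $\omega_j$ for the corresponding map $H\to\Sigma^{\delta_j}H$. On underlying homology it acts as the dual of $\Sq^j$.

\begin{lemma}\label{lem:weight}
There is an isomorphism of comodules $\N_j/\N_{j-1}\cong\Sigma^{\delta_j}\N_{\half j}$ carrying $\omega_j$ to the counit. Consequently:
\begin{itemize}
\item[(a)] for $j\geq k\geq-1$, a primitive of $(\A/\N_k)\otimes H_\star Z$ killed by all $\omega_i$ with $i>j$ lies in $(\N_j/\N_k)\otimes H_\star Z$;
\item[(b)] a subcomodule of $\A$ killed by all $\omega_i$ with $i>j$ lies in $\N_j$.
\end{itemize}
\end{lemma}

\begin{proof}
On the associated graded of the weight filtration, the coaction is given by the formulas above with the terms $i=k$ omitted. Consider the ring map $\bx_k\mapsto\bx_{k-1}$, $\bt_k\mapsto\bt_{k-1}$ on the part of even weight, where $\bx_0=1$. It commutes with the coactions, and it takes the monomials of weight $2m$ bijectively to those of weight $\leq m$. For odd $j$, multiply by $\bt_0$, which is primitive in the associated graded.

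A primitive of $\A\otimes H_\star Z$, or a subcomodule of $\A$, is zero if the counit kills it. So (a) and (b) follow by lowering the weight one step at a time.
\end{proof}

\subsection{Projective spaces}
Let $P_i\subset P$ be the projective space on the first $i+1$ summands of $1\oplus\sigma\oplus1\oplus\sigma\oplus\cdots$. Then $P_i/P_{i-1}=S^{e_i}$ and $P_1=S^\sigma$. The top cell of $P_2$ is attached by a map of underlying degree $2$ and fixed degree $0$, so $\Sigma^\infty P_2\simeq\Sigma^\sigma S/h$.

By \cite[\S6]{HK}, $H^\star(P_+)$ is free on the classes $x^\epsilon y^m$, where $x$ and $y$ are reduced classes of degrees $\sigma$ and $\rho$. The Milnor coaction is the ring map given by
\[
\lambda(x)=x\otimes1+\sum_{i\geq0}y^{2^i}\otimes\tau_i,\qquad\lambda(y)=\sum_{i\geq0}y^{2^i}\otimes\xi_i.
\]
Let $b_i\in H_{e_i}(P_+)$ be the dual basis. The external products $b_I=b_{i_1}\times\dots\times b_{i_r}$ form a basis of $H_\star(P^r_+)$. Put $\|I\|=\sum\half{i_\nu}$. Then $|b_I|=\|I\|\rho+i\sigma$ for some $i\geq0$.

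\begin{lemma}\label{lem:P}
The class $b_I$ has weight $\leq\|I\|$. Every monomial of weight $\leq k$ is a slant product $\eta(b)/z$ for some $r$, some $b\in H_{k\rho}(P^r_+)$ and some $z\in H^\star(P^r_+)$.
\end{lemma}

\begin{proof}
The element $\eta(b)/z$ is the conjugate of $\langle\lambda(z),b\rangle$. For $z$ a basis element, the coefficient of $x^\epsilon y^m$ in $\lambda(z)$ is a sum of monomials in the $\tau_i$ and $\xi_i$ of weight $\leq m$. This proves the first claim. For $b=b_{2^{i+1}}$ we have $\eta(b)/x=\bt_i$ and $\eta(b)/y=\bx_i$. Take products, and raise the degree to $k\rho$ using $\eta(b_2)/y=1$.
\end{proof}

\subsection{The Adams spectral sequence}\label{subsec:ASS}
For a comodule $M$, let $E^s_U(M;Z)$ denote $\Ext_{\A}(H_\star,M\otimes H_\star Z)$ in filtration $s$ and stem $U$. For a finite spectrum, the $H$-based Adams spectral sequence converges strongly to the $2$-completed homotopy groups \cite[\S6]{HK}. These homotopy groups are finitely generated over $\Z_{(2)}$ before completion. Hence a map of finite spectra that is onto (or injective) on $E_\infty$ in a stem is onto (or injective) on homotopy in that stem. Likewise, a permanent cycle of filtration zero is the Hurewicz image of a homotopy class.

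Let $\tr\colon\Sigma^\infty P_+\to S$ be the transfer for the universal double cover, and let $J$ be its cofiber. By (F2), $H\wedge\tr$ is null, so $H\wedge J\simeq H\vee\bigvee_{i\geq1}\Sigma^{\delta_i}H$. We have $J^e=\Sigma\R P^\infty_{-1}$, and every $\Sq^i$ is nonzero on its bottom class. The short exact sequence for $H_\star J$ gives connecting homomorphisms
\[
\tr\colon E^s_U(M;Z\wedge P_+)\to E^{s+1}_U(M;Z)
\]
for $M$ free over $H_\star$. When $M$ is the homology of a spectrum, these extend to maps on all pages that commute with the Adams differentials. This is the geometric boundary theorem \cite[Theorem~2.3.4]{Rav}, whose proof is formal.

\section{Thom spectrum models}\label{sec:thom}

Let $F_\infty\simeq\Omega^\rho S^{\rho+1}$ be the free $E_\rho$-space on the pointed space $S^1$ \cite{GM}. Let $F_k$ be the subspace of configurations of at most $k$ labelled discs. If $\gamma$ is the M\"obius bundle, the virtual bundle $(\gamma-1)\otimes\sigma$ on $S^1$ extends to an $E_\rho$-map $\mu\colon F_\infty\to B_GO$. Define
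\[
B(k)=(F_k)^\mu,\qquad Q_k=B(k)/B(k-1).
\]
The monodromy of $\mu$ around $S^1$ is the reflection of $S^\sigma$, which is $1-h$. So $B(1)=S/h$. By \cite[\S5]{BW}, $B(\infty)$ is the free $E_\rho$-algebra on $S\to S/h$, and the $B(k)$ form its arity filtration. In particular the $B(k)$ are finite, and $Q_k=C_k(\rho)_+\wedge_{\Sigma_k}(S^1)^{\wedge k}$, where $C_k(\rho)$ is the ordered configuration space. The operad provides products, norms and quadratic constructions
\begin{gather*}
B(k)\wedge B(l)\to B(k+l),\qquad N_e^GB(k)^e\to B(2k),\\
D_2B(k):=S(\rho)_+\wedge_{\Sigma_2}B(k)^{\wedge2}\to B(2k).
\end{gather*}
By (F2) there is a unique unital map $g\colon B(\infty)\to H$, and it respects all of these. A homology class \emph{lifts to $B(k)$} if it is in the image of $B(k)$-homology.

\begin{proposition}\label{prop:homology}
The map $g_\star$ is an isomorphism from $H_\star B(k)$ onto $\N_k$, and $B(\infty)\simeq H$. The class $u$ lifts to $B(1)$. There are equivalences, compatible as $k$ varies,
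\begin{equation}\label{eq:phi}
\Phi B(k)\simeq\bigvee_{i=0}^k\Sigma^iB(\half{(k-i)})^e.
\end{equation}
\end{proposition}

\begin{proof}
The underlying homology of $B(k)$ maps isomorphically onto the span of the monomials of weight $\leq k$, where $\wt(\zeta_i)=2^{i-1}$. This is classical; it follows from \cite[III]{CLM} and Steinberger's formula $Q_1\zeta_i=\zeta_{i+1}$ for the Dyer--Lashof operation \cite[III]{BMMS}.

Let $t_0\in H_1B(1)$ be the top class. For degree reasons $g_\star t_0=\bt_0+ca\bx_1$ with $c\in\F$. Since $ah=0$, there is a class $\tilde u\in\pi_{1-\sigma}B(1)$ with Hurewicz image $at_0+c'u$. Its image in $\A$ is nonzero and equals $\eta_R(g\tilde u)$. Hence $g\tilde u=u$ and $g_\star t_0=\bt_0$.

A monomial $m(\zeta)\in H_d(B(j)^e)$ has a norm $N(m)\in H_{d\rho}B(2j)$, whose image in $\A$ restricts to $m(\zeta)^2$. Modulo $a$-torsion, $\A$ is spanned in degree $d\rho$ by monomials in the $\bx_i$. So $g_\star N(m)=m(\bx)$ modulo $a$-torsion.

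A fixed configuration in $\rho$ consists of points on the fixed line and conjugate pairs off it. Therefore $\Phi Q_k\simeq\bigvee_{i+2j=k}\Sigma^iQ_j^e$, the equivalence being given by products and norms (compare \cite[\S4]{BW}). By induction on $k$, the classes $t_0^iN(m)$ with $i+2\wt(m)\leq k$ form a basis of $a^{-1}H_\star B(k)$. They map to the classes $\bt_0^im(\bx)$ of weight $\leq k$. These form a basis of $a^{-1}\N_k$, because the relation $\bt_{i+1}=a^{-1}(\bt_i^2+u\bx_{i+1})$ preserves weight. Replacing $t_0$ by $at_0+u$ gives another basis. So the powers of $\tilde u$ and the norm maps define the equivalence \eqref{eq:phi}.

Now project $H\wedge H$ onto the summands indexed by monomials of weight $\leq k$. We have shown that the composite from $H\wedge B(k)$ is an equivalence on underlying spectra and on geometric fixed points. Hence $g_\star$ is injective, and $H_\star B(k)$ is free on generators in degrees $l\rho+i$ with $i\geq0$. For $j>k$, the value of $\omega_j$ on such a generator is $a$-torsion and lies in a degree $p+q\sigma$ with $q-p\leq1$. It is therefore zero. By Lemma~\ref{lem:weight}(b) the image of $g_\star$ lies in $\N_k$, so it equals $\N_k$. Finally $B(\infty)\simeq H$ by (F1).
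\end{proof}

\begin{rmk}
The bundles in \cite{BW,LPT} are built from the unit $-1$ rather than $1-h$. The first filtration stage is then $S/2$, to which $u$ does not lift. Our arguments need that lift, so we construct the integral spectra afresh.
\end{rmk}

\begin{proposition}\label{prop:integral}
There are finite spectra $S=B_0(0)\to B_0(1)\to\cdots$ with colimit $\HZ$ satisfying {\rm(i)} and {\rm(ii)} of Theorem~\ref{thm:int}. There are maps $B_0(n)\to B(2n)$ over $\HZ\to H$ and cofiber sequences
\[
B_0(n-1)\to B_0(n)\to Q_{2n},\qquad B_0(n+1)\to B(2n+2)\to\Sigma B_0(n),
\]
where $B_0(n)\to Q_{2n}$ is the composite through $B(2n)$.
\end{proposition}

\begin{proof}
Adding the labels defines a map $F_\infty\to\R/\Z$. Let $\widetilde F_k\subset F_k\times\R$ be the induced infinite cyclic cover, with deck transformation $T$. The products lift to the covers by adding the real coordinates. Let $\Lambda$ be the localization of the group ring $S[T^{\pm1}]$ at the maximal ideal $(2,T-1)$ of $\Z[T^{\pm1}]$, and put
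\[
L(k)=\Lambda\wedge_{S[T^{\pm1}]}(\widetilde F_k)^\mu .
\]
There are $\Lambda$-bilinear products $L(k)\wedge L(l)\to L(k+l)$, and $L(k)/(T-1)=B(k)$. The characteristic map $C_k(\rho)\times_{\Sigma_k}[0,1]^k\to F_k$ lifts to the cover, so $L(k)/L(k-1)\simeq\Lambda\wedge Q_k$. We have $\widetilde F_1\simeq\R$, and $f(1-h)$ is a unit in $\pi_0S$ when $f(1)$ is odd. So $L(1)\simeq S$. The underlying space of $\widetilde F_\infty$ is simply connected, so $\pi_0L(\infty)^e=\Z_{(2)}$. By (F2) we get a multiplicative map $L(\infty)\to\HZ$ covering $g$.

Define $B_0(n)$ as the pullback of $L(2n)\to\Lambda\wedge Q_{2n}\leftarrow Q_{2n}$. We show by induction that $H_\star B_0(n)\cong\N^0_n$ and that $B_0(n)\to L(2n+1)$ is an equivalence. This is clear for $n=0$.

For $n>0$, the fiber of $B_0(n)\to Q_{2n}$ is $L(2n-1)\simeq B_0(n-1)$, whose homology injects into $H_\star\HZ$. Thus $B_0(n)$ is finite, and $H_\star B_0(n)$ is an extension of $\N_{2n}/\N_{2n-1}=\N_n^0/\N_{n-1}^0$ by $\N_{n-1}^0$. It maps to $\N_{2n}\cap H_\star\HZ=\N^0_n$, and this map is an isomorphism by the five lemma.

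It follows that $B_0(n)\wedge B(1)\to B(2n+1)$ is an $H_\star$-isomorphism, hence an equivalence. This map is the reduction mod $T-1$ of the $\Lambda$-linear map $B_0(n)\wedge L(1)\to L(2n+1)$. The underlying spectrum and the geometric fixed points of the cofiber of the latter are perfect $\Lambda$-modules. They vanish by Nakayama's lemma, applied to a lowest nonzero homotopy group. This completes the induction.

The colimit is $\HZ$ by (F1). The pairings are
\[
B_0(m)\wedge B_0(n)\to L(2m)\wedge L(2n)\to L(2m+2n+1)\simeq B_0(m+n).
\]
Finally, $B_0(n+1)\to B(2n+2)$ has the same cofiber as $L(2n+1)\to B(2n+1)$, namely $\Sigma L(2n+1)\simeq\Sigma B_0(n)$.
\end{proof}

\section{An algebraic Kahn--Priddy theorem}\label{sec:KP}

\begin{defn}
A bounded below spectrum $Z$ is \emph{unstable} if, for all $k,r\geq0$ and $U\leq k\rho+\sigma$, every class in $H_U(Z\wedge P^r_+)$ has weight $\leq k$. Equivalently, $E^0_U(\N_k;Z\wedge P^r_+)=H_U(Z\wedge P^r_+)$. It is \emph{good} if moreover all these classes are permanent cycles in the Adams spectral sequence for $B(k)\wedge Z\wedge P^r_+$.
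\end{defn}

\begin{proposition}\label{prop:KP}
Let $Z$ be unstable, $s\geq0$ and $U\leq k\rho+\sigma$.
\begin{itemize}
\item[(a)] The map $\tr\colon E^s_U(\N_k;Z\wedge P_+)\to E^{s+1}_U(\N_k;Z)$ is onto.
\item[(b)] The map $E^s_U(\N_k;Z)\to E^s_U(\N_j;Z)$ is onto for $j\geq k$.
\item[(c)] The group $E^s_{U-1}(\N_k;Z)$ has a finite filtration whose quotients embed in groups $H_{U-1-m\rho+i}Z$ with $m,i\geq0$. The filtration and the embeddings are natural for unstable spectra with a common connectivity bound.
\end{itemize}
\end{proposition}

\begin{proof}
Put $M_j=\N_j/\N_k$ for $k\leq j\leq\infty$. By Lemma~\ref{lem:weight}(a), the map
\[
\omega=(\omega_j)\colon E^0_{U+1}(M_\infty;Z)\to\bigoplus_{j>k}H_{U+1-\delta_j}Z
\]
is injective. The sum is finite by (F3). We show that $\omega$ is onto.

View the target of $\omega$ as a summand of $H_{U+1}(Z\wedge J)$. Let $\tilde y$ be an element of it, with image $y\in H_U(Z\wedge P_+)$. Since $y$ has weight $\leq k$, we can write $\eta(\tilde y)=v+w$ with $v\in\A\otimes H_\star Z$ and $w\in\N_k\otimes H_\star(Z\wedge J)$. The class of $v$ is a well-defined primitive $\kappa(\tilde y)\in M_\infty\otimes H_\star Z$. The cobar differentials of $v$ and $w$ agree, so
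\begin{equation}\label{eq:kappa}
\partial\kappa(\tilde y)=\tr(y)\in E^1_U(\N_k;Z),
\end{equation}
where $\partial$ is the connecting map for $\N_k\to\A\to M_\infty$.

The component of $\omega\kappa$ from the $i$th summand to the $j$th is induced by the composite
\[
\Sigma^{\delta_i}H\to H\wedge J\xrightarrow{\omega_j\wedge1}\Sigma^{\delta_j}H\wedge J\to\Sigma^{\delta_j}H.
\]
By (F2) this is null for $i>j$. For $i=j$ it is the identity, because $\Sq^j$ is nonzero on the bottom class of $J^e$. So $\omega\kappa$ is invertible, and both $\omega$ and $\kappa$ are isomorphisms.

Since $E^s_\star(\A;Z)=0$ for $s>0$, the map $\partial\colon E^s_{U+1}(M_\infty;Z)\to E^{s+1}_U(\N_k;Z)$ is onto for all $s\geq 0$. Thus \eqref{eq:kappa} proves (a) for $s=0$. The surjectivity of $\omega$ and Lemma~\ref{lem:weight} also show that
\begin{equation}\label{eq:layer}
E^0_{U+1}(M_j;Z)\to E^0_{U+1}(\N_j/\N_{j-1};Z)\quad\text{is onto for all }j>k.
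\end{equation}

Let $s\geq1$, and assume (a) in all smaller filtrations, for all $k$, $U$ and $Z$. For $j>k$ we have $U+1\leq j\rho$, so
\begin{equation}\label{eq:range}
U+1-\delta_j\leq e_j\leq\half j\rho+\sigma.
\end{equation}
By Lemma~\ref{lem:weight} and the inductive hypothesis, the iterated transfer
\[
\tr^s\colon E^0_{U+1}(M;Z\wedge P^s_+)\to E^s_{U+1}(M;Z)
\]
is onto for $M=\N_j/\N_{j-1}$. Apply \eqref{eq:layer} to $Z\wedge P^s_+$. It shows that any element of $E^s_{U+1}(M_j;Z)$ differs from an iterated transfer by an element coming from $M_{j-1}$. By induction on $j$, the map $\tr^s$ is onto for every $M_j$, and so for $M_\infty$. Since $\partial$ is onto and commutes with $\tr$, this proves (a).

By (a), both groups in (b) are quotients of $H_U(Z\wedge P^s_+)$ under $\tr^s$. This proves (b).

For (c), the case $s=0$ is clear. For $s\geq1$, filter $E^s_{U-1}(\N_k;Z)$ by the kernels of the maps to $E^s_{U-1}(\N_j;Z)$ for $j\geq k$. This filtration is exhaustive. Its $j$th quotient embeds in the kernel of $E^s_{U-1}(\N_{j-1};Z)\to E^s_{U-1}(\N_j;Z)$. By (b) and the long exact sequence, this kernel is $E^{s-1}_{U-\delta_j}(\N_{\half j};Z)$. By \eqref{eq:range}, induction on $s$ applies to it. The groups obtained in the end are $H_{U-1+\sum_{\nu=1}^s(1-\delta_{j_\nu})}Z$. Their degrees have the stated form, and all but finitely many vanish by (F3).
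\end{proof}

\begin{cor}\label{cor:good}
Let $Z$ be unstable and $U\leq k\rho+\sigma$. Let $Z'\to Z$ be injective on $H_\star$, with $Z'$ bounded below.
\begin{itemize}
\item[(a)] Suppose that $E^0_U(\N_k;Z\wedge P^l_+)$ survives to the page $E_r$ for all $l$. Then for $B(k)\wedge Z$, all of stem $U$ survives to $E_r$, and in stem $U-1$ the page $E_r$ is a subgroup of $E_2$.
\item[(b)] The spectrum $Z'$ is unstable, and $E^s_{U-1}(\N_k;Z')\to E^s_{U-1}(\N_k;Z)$ is injective. If $Z$ is good, so is $Z'$.
\item[(c)] If $Z$ is finite and good, then $B(k)_UZ\to B(j)_UZ$ is onto for $k\leq j\leq\infty$. If $Z'$ is also finite, then $B(k)_{U-1}Z'\to B(k)_{U-1}Z$ is injective.
\item[(d)] If $Z$ is finite and good and $k=2n+1$, then $B_0(n)_UZ\to B_0(j)_UZ$ is onto for $n\leq j\leq\infty$.
\end{itemize}
\end{cor}

\begin{proof}
Part (a) follows from Proposition~\ref{prop:KP}(a), since transfers commute with differentials.

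In (b), $Z'$ is unstable because $\A/\N_k$ and $H_\star P$ are free. Injectivity follows from Proposition~\ref{prop:KP}(c). If $Z$ is good, no differential enters stem $U-1$ for $Z$. So an $E_2$-representative of a differential entering stem $U-1$ for $Z'$ maps to zero, and is zero. The same applies after smashing with $P^l_+$.

In (c), stems $U$ and $U-1$ consist of permanent cycles, and $E_2=E_\infty$ in stem $U-1$. Now use Proposition~\ref{prop:KP}(b), part (b) above, and \S\ref{subsec:ASS}.

For (d), let $j>n$. The map $B_0(j)_UZ\to(Q_{2j})_UZ$ factors through $B(2j)_UZ$. It is zero because $B(2j-1)_UZ\to B(2j)_UZ$ is onto. So $B_0(j-1)_UZ\to B_0(j)_UZ$ is onto.
\end{proof}

\section{Lifting the homology of projective spaces}\label{sec:proj}

\begin{lemma}\label{lem:coeff}
If $0\neq c\in H_U$ and $U\leq l\rho+\sigma$, then $l\geq0$ and $c$ lifts to $B(l)$. The sphere is unstable.
\end{lemma}

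\begin{proof}
If $c=a^iu^p$, then $p\leq l$ and $a^i\tilde u^p$ is a lift. If $c\in NC$, then $0\leq|U|\leq l-1$, and $c$ comes from $H_U(EG_+)$. It lifts by (F3), since $(H/B(l))^e$ is $l$-connected.

A class in $H_\star(P_+^r)$ of degree $\leq k\rho+\sigma$ is a sum of terms $cb_I$ with $|c|\leq(k-\|I\|)\rho+\sigma$. So it has weight $\leq k$ by Lemma~\ref{lem:P}.
\end{proof}

\begin{proposition}\label{prop:lift}
The classes $b_{2n}$ and $b_{2n+1}$ lift to $B(n)$. The sphere is good.
\end{proposition}

\begin{proof}
The second statement follows from the first by taking products, as in Lemma~\ref{lem:coeff}.

We prove the first by induction on $n$. The classes $b_0$ and $b_1$ are spherical, so assume $n\geq1$. For $|\epsilon|\leq1$, the only nonzero elements in the groups $H_{l\rho+\epsilon\sigma}$ are $1$ and $a$. Hence a class $b'\in H_{n\rho}(P_+)$ with nonzero restriction is $b_{2n}$ or $b_{2n}+ab_{2n+1}$. Its Pontryagin product with $b_1$ has nonzero restriction, so it is $b_{2n+1}$. It therefore suffices to lift one such $b'$.

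For $n=1$, use the coevaluation $S\to\DD P_2\wedge P_2=\Sigma^{-\rho}B(1)\wedge P_2$. If $n$ is not a power of $2$, choose $0<m<n$ with $\binom{2n}{2m}$ odd, and take the Pontryagin product of $b_{2m}$ and $b_{2n-2m}$.

Now let $n=2m$ be a power of $2$. The module $H_\star(B_GO(2)_+)$ is free on the Whitney products $b_ib_j$ with $i\leq j$ (compare \cite{Dug}). Indeed, the homologies of the underlying space and of the fixed points of $B_GO(2)$ are the symmetric squares of those of $P$. So the homology of $Y=B_GO(2)/B_GO(1)$ is free on the $b_ib_j$ with $1\leq i\leq j$. The map $P^2_+\to Y$ is onto in homology, so $Y$ is unstable. The Whitney sum gives a stable map $f\colon S^\sigma\wedge P_{2n+1}\to Y$ with $f_\star b_i=b_1b_i$, which is injective on $H_\star$.

The spectrum $D_2S^{m\rho}$ is the Thom spectrum of $m\rho\otimes(1\oplus\ell)$ over $P_1$, where $\ell\subset\rho$ is the tautological line. Multiplication in $\rho=\mathbb C$ identifies $\rho\otimes\ell$ with $\rho$. Thus $D_2S^{m\rho}\simeq S^{n\rho}\vee S^{n\rho+\sigma}$. Applying $D_2$ to a lift of $b_n$ gives
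\[
S^{n\rho+\sigma}\to D_2(B(m)\wedge P_+)\to D_2B(m)\wedge D_2(P_+)\to B(n)\wedge Y.
\]
Let $z\in H_{n\rho+\sigma}Y$ be the resulting homology class. By Priddy's formula \cite{Pri}, its restriction is the image of
\[
Q^{n+1}b_n=\sum_{i=0}^nb_{n-i}b_{n+1+i}\in H_{2n+1}(BO(2);\F).
\]
For degree reasons, $z=\sum c_{ij}b_ib_j$ with $c_{ij}\in\{0,1,a\}$ and $\half i+\half j=n$. The terms with $i\geq2$ lift to $B(n)$ by induction. The terms with $i=1$ add up to $f_\star b'$, where $b'\in H_{n\rho}P_{2n+1}$ has nonzero restriction. So $f_\star b'$ lifts to $B(n)$.

The class $b'$ has weight $\leq n$. We claim that it is a permanent cycle for $B(n)\wedge P_{2n+1}$. Suppose that it survives to $E_r$. Then so do $b_{2n+1}$ and $b_{2n}$, for $B(n)\wedge P_+$. The group $H_{n\rho+\sigma}(P^l_+)$ is spanned by classes $a^iu^{n-\|I\|}b_I$. If all entries of $I$ are less than $2n$, such a class lifts to $B(n)$. Otherwise $\|I\|=n$, one entry is $2n$ or $2n+1$, and the other factors are spherical. In both cases the class survives to $E_r$. Hence all of $H_{n\rho+\sigma}(Y\wedge P^l_+)$ survives to $E_r$, for every $l$.

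By Corollary~\ref{cor:good}(a), $E_r\subset E_2$ in stem $n\rho+\sigma-1$ for $B(n)\wedge Y$. Since $d_rf_\star b'=0$, any $E_2$-representative of $d_rb'$ is killed by $f_\star$. It is zero by Corollary~\ref{cor:good}(b). So $b'$ is a permanent cycle, and it lifts.
\end{proof}

\begin{proposition}\label{prop:unique}
Part {\rm(iv)} holds in Theorems~\ref{thm:int} and~\ref{thm:mod2}. The spectrum $\Sigma^{k\rho}\DD B(k)$ is good, and $Q_k\simeq\Sigma^{\delta_k}B(\half k)$.
\end{proposition}

\begin{proof}
The finite spectra $(P_i^r)_+$ are good by Proposition~\ref{prop:lift} and Corollary~\ref{cor:good}(b). The surjectivity statements follow from Corollary~\ref{cor:good}(c),(d) on passing to the colimit over $i$.

Let $B'\to H$ have the two properties in Theorem~\ref{thm:mod2}(iv), and put $Z=\Sigma^{k\rho}\DD B'$. A lift of $b\in H_{k\rho}(P^r_+)$ to $B'$ is a map $Z\to P^r_+$. In cohomology it sends $z$ to $\eta(b)/z\in H_\star B'$. By Lemma~\ref{lem:P}, finitely many such maps give a map $Z\to\bigvee P_+^{r}$ that is onto in cohomology. It is injective in homology because $H\wedge Z$ is finite free. So $Z$ is good. The map $B'\to H$ is an element of $H_{k\rho}Z$, so it lifts to $B'\to B(k)$. This lift is an equivalence by (F1).

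In the integral case put $Z=\Sigma^U\DD B'$ with $U=(2n+2)\rho-1$. Let $\beta\colon H\to\Sigma\HZ$ be the Bockstein, and use the classes $\beta b$ with $b\in H_{(2n+2)\rho}(P^r_+)$. A lift of $\beta b$ sends $z$ to $\beta_\star(\eta(b)/z)$. We have $\beta_\star(m\bt_0)=m$ for every monomial $m\in\N_n^0$, so again $Z$ is good. Conclude with Corollary~\ref{cor:good}(d).

Finally, $\Sigma^{k\rho}\DD Q_k\to\Sigma^{k\rho}\DD B(k)$ is injective on $H_\star$, so its source is good. The map $\omega_k\colon Q_k\to\Sigma^{\delta_k}H$ is a class of degree $e_k$ in the homology of this source. It therefore lifts to $\Sigma^{\delta_k}B(\half k)$. In homology the lift is the isomorphism of Lemma~\ref{lem:weight}.
\end{proof}

\section{Detecting operations on spaces}\label{sec:spaces}

For $k\in\Z$ put
\[
V_k=k\rho+2\sigma-1=(k-1)+(k+2)\sigma.
\]
The computation in the next proof resembles that of Franz--Puppe \cite{FP} for conjugation spaces.

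\begin{lemma}\label{lem:EM}
Let $K=\Omega^\infty\Sigma^{j\rho+i}H$ with $i,j\geq0$, and let $V=p+q\sigma$ with $q>p$. Then $H_V(EG_+\wedge K)\to H_VK$ is onto.
\end{lemma}

\begin{proof}
Let $t$ generate $H^1(BG;\F)$. Let $L^s\subset H^s(K^G;\F)$ consist of the classes $y_s$ for which some $z\in H^{2s}(EG\times_GK;\F)$ restricts on $BG\times K^G$ to
\[
\sum_{l\geq0}y_{s+l}t^{s-l},\qquad y_{s+l}\in H^{s+l}(K^G;\F).
\]
Then $L^*$ is a subalgebra. We claim that it is all of $H^*(K^G;\F)$.

For such a $z$ and $r\geq1$, the component of $(1+t)^{c-s}\Sq(z)$ in degree $2s+2r$ restricts to
\[
\sum_{b,l\geq0}\binom{c-l}{2r-b}\Sq^b(y_{s+l})\,t^{s+2r-b-l}.
\]
Consider the terms with $b+l\leq r$. For $c=r$, the only nonzero coefficient is at $(b,l)=(r,0)$. For $c=r-1$, it is at $(b,l)=(0,r)$. Both coefficients equal $1$. Hence $\Sq^ry_s$ and $y_{s+r}$ lie in $L^{s+r}$.

We have $K^G\simeq\prod_{s=j+i}^{2j+i}K(\F,s)$. The fundamental class of $K$ gives a Borel class of degree $2j+i$ that restricts to $\sum_s\iota_st^{2j+i-s}$. Multiplying it by $t^i$ and applying the previous paragraph shows that every $\iota_s$ lies in $L^*$. Since $L^*$ is closed under products and Steenrod squares, the claim follows.

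Let $x\in H_VK$. After inverting $a$, write $x=\sum_{s\leq p}x_su^{p-s}a^{s-|V|}$ with $x_s\in H_s(K^G;\F)$. Suppose this is nonzero, and let $s$ be maximal with $x_s\neq0$. Choose $y_s$ with $\langle y_s,x_s\rangle=1$, and choose $z$ as above. Then $\langle z,x\rangle$ lies in $\pi_\star F(EG_+,H)=\F[a,u^{\pm1}]$ in total degree $|V|-2s>0$, so it is zero. But $t=a/u$, so after inverting $a$ it is a unit multiple of $\sum_l\langle y_{s+l},x_{s+l}\rangle=1$. This contradiction shows that $x$ maps to zero in $H_V(\tE\wedge K)$.
\end{proof}

Call $EG_+\wedge P^r_+$ and $\tE\wedge P_+^r$, for $r\geq0$, the \emph{test spaces}.

\begin{lemma}\label{lem:detect}
Suppose $U+2-2\sigma=j\rho+i$ with $i\geq0$ and $j\in\Z$. Let $\psi\colon H_{V_k}\to H_U$ be an additive natural transformation of functors on pointed $G$-spaces. If $\psi$ vanishes on the test spaces, then $\psi=0$.
\end{lemma}

\begin{proof}
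On free $G$-spaces, $\psi$ is dual to an additive operation on the degree $d=|U|$ cohomology of spaces over $BG$. Such an operation is a class $\sum t^l\vartheta_l$ in $H^*(BG\times K(\F,d);\F)$ with each $\vartheta_l$ primitive. By Serre's computation \cite{Ser}, the primitives are the Steenrod operations on the fundamental class, and they are detected by the product of the generators in $H^d((\R P^\infty)^d;\F)$. Since $EG\times_GP^d\simeq BG\times(\R P^\infty)^d$, the operation is zero. The map $(EG\times X)_+\to EG_+\wedge X$ is onto in homology, so $\psi$ vanishes on every $EG_+\wedge X$.

On $\tE\wedge X$, both functors are finite sums of ordinary homology groups of $X^G$. The space $(\R P^\infty)^d$ is a component of $(P^d)^G$, so the same argument shows that $\psi$ vanishes on every $\tE\wedge X$.

Now let $x\in H_{V_k}X$. If $j\geq0$, then $\psi$ vanishes on $K=\Omega^\infty\Sigma^{j\rho+i}H$ by Lemma~\ref{lem:EM}. So every map $X\to K$ kills $\psi(x)$, and $\psi(x)=0$ by \eqref{eq:dual}.

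If $j<0$, the coefficient of $\sigma$ in $U$ is at most $1$. So $H_U(X^G)=\bigoplus_sH_s(X^G;\F)\otimes H_{U-s}$ has no $a$-torsion, and it injects into $H_U(\tE\wedge X)$. The class $\psi(x)$ dies in $X/X^G\simeq EG_+\wedge X/X^G$, so it comes from $H_U(X^G)$. It also dies in $\tE\wedge X$, so it is zero.
\end{proof}

\begin{theorem}\label{thm:spaces}
For every pointed $G$-space $X$, the spectrum $\Sigma^{1-\sigma}\Sigma^\infty X$ is good. In particular, $B(k)_VX\to B(j)_VX$ is onto for $V\leq V_k$ and $0\leq k\leq j\leq\infty$.
\end{theorem}

\begin{proof}
We may replace $X$ by $S^{V_k-V}\wedge X\wedge P^r_+$. So we must show, for all $X$, that $H_{V_k}X$ consists of classes of weight $\leq k$ that are permanent cycles for $B(k)\wedge X$.

For the test spaces, $H_{V_k}$ is spanned by the classes $u^{k-\|I\|}s_lb_I$ and $a^iu^{k-1-\|I\|}b_I$, respectively, where $i\in\Z$. The exponents of $u$ are nonnegative. In the first case this holds because $2\|I\|\leq|V_k|=2k+1$. By Proposition~\ref{prop:lift}, all these classes lift to $B(k)$.

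For $j>k$, the operation $\omega_j\colon H_{V_k}\to H_{V_k-\delta_j}$ therefore vanishes on the test spaces. Since $V_k+2-2\sigma=k\rho+1$, Lemma~\ref{lem:detect} applies, and $\omega_j$ vanishes on all spaces. By Lemma~\ref{lem:weight}(a), $\Sigma^{1-\sigma}\Sigma^\infty X$ is unstable.

Suppose that $H_{V_k}X$ survives to $E_r$ for every $X$. By Corollary~\ref{cor:good}(a), $d_r$ is a natural transformation
\[
H_{V_k}X\to E^r_{V_k-1}(\N_k;X),
\]
and it vanishes on the test spaces. Suppose it is nonzero. Take the smallest stage of the filtration in Proposition~\ref{prop:KP}(c) that contains its image for all $X$. Passing to the top quotient gives a nonzero transformation $H_{V_k}\to H_{V_k-1-m\rho+i}$ with $i\geq0$ that vanishes on the test spaces. This contradicts Lemma~\ref{lem:detect}. So $d_r=0$, and the spectrum is good.

The last statement follows from Corollary~\ref{cor:good}(c) for finite $X$, and in general by taking colimits.
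\end{proof}

\section{Proof of Main Theorems}\label{sec:main}

By Propositions~\ref{prop:homology}, \ref{prop:integral} and~\ref{prop:unique}, only part (iii) of each theorem remains. Surjectivity for all $X$ in degree $V$ implies the same in every degree $U\leq V$, by suspending $X$.

\subsection{Necessity}

\begin{lemma}\label{lem:pascal}
We have $(p,q)\in\cR(k)$ if and only if $\binom mj$ is even whenever $m\leq p+1$ and $k<j\leq m+q-1$. For $-2\leq p\leq k$, this holds if and only if $p+q\leq k$ or $p+q\sigma\leq V_k$.
\end{lemma}

\begin{proof}
Put $m_0=k+2-q$ and $D=p+q-k-1$. The pairs $(m,j)$ in question are $(m_0+i,k+1+i')$ with $0\leq i'\leq i\leq D$. Membership in $\cR(k)$ says that $\binom{m_0}l$ is even for $|l-k-1|\leq D$. The identity
\[
\binom{m_0+i}{k+1+i'}=\sum_{s=0}^i\binom is\binom{m_0}{k+1+i'-s}
\]
gives one implication. The cases $i'=0$ and $i'=i$ give the other, by induction on $i$.

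For the second statement we may assume $D\geq0$. If $p=k$, the pair $(k+1,k+1)$ violates the condition. If $q\geq k+3$, the pair $(-1,k+1)$ does. Otherwise $0\leq m\leq k<j$ for all the pairs, and the condition holds.
\end{proof}

A class that lifts to $B(k)$ is killed by $\omega_j$ for $j>k$. We have $\omega_j(\bt_0^j)=u^{\half j}$, and $\omega_j(\bt_0^i)=0$ for $i\neq j$. Since $\eta_R(u)=u+a\bt_0$, the generator $u^ms_{m+q}$ of $H_{m-1+q\sigma}(EG_+)$ satisfies
\[
\omega_j(u^ms_{m+q})=\binom mja^ju^{m-j+\half j}s_{m+q}.
\]
This is nonzero when $\binom mj$ is odd and $j\leq m+q-1$. By Lemma~\ref{lem:pascal}, surjectivity for $B(k)$ in degree $p+q\sigma$ forces $(p,q)\in\cR(k)$. Similarly $\omega_{k+1}$ is nonzero on the classes $a^iu^{k+1}\in H_\star\tE$, $i\in\Z$. This forces $p\leq k$.

The class $u^2$ is integral and acts invertibly on $\HZ_\star(EG_+)$. So these test classes are integral when the exponent of $u$ is even. Surjectivity for $B_0(n)$ thus forces $p\leq2n+1$. It also forces $\binom{2m}{2j}\equiv\binom mj$ to be even for $m\leq\lceil p/2\rceil$ and $n<j\leq m+\lceil q/2\rceil-1$. That is, $(\lceil p/2\rceil-1,\lceil q/2\rceil)\in\cR(n)$. Finally, $\omega_{2n+2}$ is nonzero on the top class of $G_+\wedge\mathbb CP^{2n+2}$, which forces $p+q\leq4n+3$.

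\subsection{Two reductions}

\begin{lemma}\label{lem:low}
Let $V=p+q\sigma$ with $p\leq k$ and $|V|\leq k$. Then $B(k)_VX\to H_VX$ is onto for every $X$. If $k=2n+1$, so is $B_0(n)_VX\to\HZ_VX$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:spaces} for $G_+\wedge Y$ shows that $B(l)^e_iY\to B(l')^e_iY$ is onto for $i\leq2l+1$ and $l\leq l'$. By \eqref{eq:phi}, $(\Phi B(k))_pX^G\to(\Phi B(j))_pX^G$ is onto for all $j\geq k$. The argument of Corollary~\ref{cor:good}(d) gives the integral analogue. So the obstruction to lifting a class, which lies in $(H/B(k))_VX$ or $(\HZ/B_0(n))_VX$, comes from $EG_+\wedge X$. Both quotients have $k$-connected underlying spectra, so it vanishes by (F3).
\end{proof}

If $p<0$, then $H_V(\tE\wedge X)$ and $\HZ_V(\tE\wedge X)$ vanish. Every class then comes from $X'_+$ for some finite free $G$-complex $X'$. On free complexes the next lemma lets us change the degree.

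\begin{lemma}\label{lem:gysin}
Let $X$ be a finite free $G$-complex, $V=p+q\sigma$, $c\geq0$ and $\nu\in\Z$. Assume one of the following.
\begin{itemize}
\item[(a)] $x\in H_V(X_+)$, $W=c+\nu(\sigma-1)$, and $\binom\nu l$ is even for $c<l\leq|V|$.
\item[(b)] $x\in\HZ_V(X_+)$, $W=2c+2\nu(\sigma-1)$, and $\binom\nu l$ is even for $c<l\leq\lceil p/2\rceil+\lceil q/2\rceil-1$.
\end{itemize}
Then $x$ comes from a finite free $G$-complex $Y\to X$ carrying a $G$-vector bundle $E$ stably isomorphic to $Y\times W$. In particular $\Sigma^\infty Y^E\simeq\Sigma^WY_+$, so $x$ is the image under a stable map of a class of degree $V+W$ on the space $Y^E$.
\end{lemma}

\begin{proof}
(a) The virtual bundle on $X/G$ associated to $W$ has rank $c$ and total Stiefel--Whitney class $(1+t)^\nu$. Represent it, up to a trivial summand, by a vector bundle of rank $l\geq c$. If $l>c$, then $x\cap w_l=0$, either by hypothesis or because $l>|V|$. By the Gysin sequence, $x$ lifts to the sphere bundle, over which a trivial line splits off. Repeat until the rank is $c$, and let $Y$ be the induced double cover.

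(b) Regard $W$ as a complexification. Its total Chern class is $(1+\tilde t\,)^\nu$, where $\tilde t\in H^2(BG;\Z)$ has order $2$. Argue as before with complex bundles, and with twisted coefficients if $q$ is odd. The hypothesis gives $x\cap c_l=0$ for all $l>c$, except when $2l=|V|$ and $p,q$ are even. In that case $x\cap c_l$ is a torsion element of $H_0(-;\Z_{(2)})$, so it is zero as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mod2}]
It remains to prove sufficiency in (iii). For $p\geq0$, use Lemma~\ref{lem:pascal}, Lemma~\ref{lem:low} and Theorem~\ref{thm:spaces}. For $p<0$, reduce to a finite free complex and put $c=2k+1-|V|$ and $\nu=k+2-q$. The condition $(p,q)\in\cR(k)$ says that $\binom\nu l$ is even for $c<l\leq|V|$. This forces $c\geq0$, since $\binom\nu0=1$. Apply Lemma~\ref{lem:gysin}(a). Here $V+W=V_k$, so Theorem~\ref{thm:spaces} finishes the proof.
\end{proof}

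\subsection{Integral coefficients}
Fix $n$, and put
\[
V^*=V_{2n+2}-1=2n+(2n+4)\sigma,\qquad C=\HZ/B_0(n),\qquad C^j=B_0(j)/B_0(n).
\]

\begin{proposition}\label{prop:corner}
Let $X$ be a pointed $G$-space.
\begin{itemize}
\item[(a)] Every $x\in\HZ_{V^*}X$ with $2x=0$ lifts to $B_0(n)$.
\item[(b)] If $V\leq V^*$ and $V\neq V^*$, every class in $\HZ_VX$ lifts to $B_0(n)$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Write $x=\beta w$ with $w\in H_{V_{2n+2}}X$. By Theorem~\ref{thm:spaces}, $w$ lifts to $B(2n+2)$. By the second cofiber sequence of Proposition~\ref{prop:integral}, the composite $B(2n+2)\to H\to\Sigma\HZ$ factors through a map $\Sigma B_0(n)\to\Sigma\HZ$. By (F2) this map is a multiple of $\Sigma g$. So $x$ lifts.

(b) We may assume $X$ is finite. We first claim that $C_{V^*}$ takes $H_\star$-injective maps of finite pointed $G$-complexes to injections.

For $j>n$ put $l=2n+2-j$, so that $l\leq j$. Since $C^j/C^{j-1}=Q_{2j}\simeq\Sigma^{j\rho}B(j)$, there is an exact sequence
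\[
B(j)_{V_l}X\xrightarrow{\partial}C^{j-1}_{V^*}X\to C^j_{V^*}X\to B(j)_{V_l-1}X.
\]
We show that $\partial=0$. If $l<0$, its source vanishes by (F3). If $l\geq0$, its source is a quotient of $B(l)_{V_l}X$ by Theorem~\ref{thm:spaces}. The composite
\[
\Sigma^{j\rho-1}B(l)\to\Sigma^{j\rho-1}B(j)\simeq\Sigma^{-1}Q_{2j}\to B_0(j-1)
\]
is a class of degree $(2n+1)\rho+\sigma$ in the $B_0(j-1)$-homology of the good spectrum $\Sigma^{l\rho}\DD B(l)$. By Corollary~\ref{cor:good}(d) it factors through $B_0(n)$, so it is null in $C^{j-1}$. Thus $\partial=0$.

The last functor in the exact sequence preserves injections, by Theorem~\ref{thm:spaces} and Corollary~\ref{cor:good}(c). The claim follows by induction on $j$ and passage to the colimit.

It suffices to treat $V=V^*-1$ and $V=V^*-\sigma$. So let $x$ be a class of degree $V^*$ on $S^1\wedge X$ or on $S^\sigma\wedge X$. Consider the inclusion
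\[
S^1\wedge X\to\R P^2\wedge X\qquad\text{or}\qquad S^\sigma\wedge X\to P_2\wedge X,
\]
where $G$ acts trivially on $\R P^2$. The target is the cofiber of $2$ or of $h$. So the inclusion is injective on $H_\star$, and it kills $2x$. By (a), the image of $x$ in $C_{V^*}$ dies under the inclusion. By the claim it was already zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
It remains to prove sufficiency in (iii). Let $V=p+q\sigma$ satisfy the stated conditions, and put
\[
d=\lceil p/2\rceil+\lceil q/2\rceil-1,\qquad\widehat V=2\lceil p/2\rceil+2\lceil q/2\rceil\sigma.
\]
Then $V\leq\widehat V$ and $|\widehat V|=2d+2$. Also $V\neq V^*$, since $|V|\leq4n+3$.

Suppose $p\geq0$. By Lemma~\ref{lem:pascal}, either $V\leq V^*$ or $d\leq n$. If $d\leq n$, then either $|V|\leq2n+1$, or else $V=\widehat V$ and $|V|=2n+2$, in which case $V\leq V^*$. So Lemma~\ref{lem:low} or Proposition~\ref{prop:corner}(b) applies.

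Suppose $p<0$. We may take $x\in\HZ_V(X_+)$ with $X$ finite and free. Put $c=2n+1-d$ and $\nu=n+2-\lceil q/2\rceil$. The hypothesis says that
\begin{equation}\label{eq:gap}
\binom\nu l\text{ is even for }c<l\leq d.
\end{equation}
In particular $c\geq0$, and Lemma~\ref{lem:gysin}(b) applies with $W=V^*-\widehat V$. If $V\neq\widehat V$, then $V+W$ is strictly below $V^*$, and Proposition~\ref{prop:corner}(b) shows that $x$ lifts.

Now let $V=\widehat V$. Then $c\geq1$, because $|V|\leq4n+3$. If $d<c$ or $\binom\nu c$ is even, Lemma~\ref{lem:gysin}(b) applies with $W-2$ in place of $W$. If $\binom{\nu-1}c$ is even, then Pascal's rule and \eqref{eq:gap} show that $\binom{\nu-1}l$ is even for $c\leq l\leq d$. The lemma then applies with $W-2\sigma$. In each of these cases Proposition~\ref{prop:corner}(b) again shows that $x$ lifts.

In the remaining case both $\binom\nu c$ and $\binom{\nu-1}c$ are odd, so $\nu\neq0$. Let $2^b$ be the largest power of $2$ dividing $\nu$. By Lucas's theorem for $2$-adic integers, $2^{b+1}$ divides $c$, and $\binom\nu{c+2^b}$ is odd. So \eqref{eq:gap} gives $d+1\leq c+2^b\leq3c/2$. Substituting $c=2n+1-d$ yields
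\[
|V|=2d+2\leq\tfrac{12}5(n+1)<3n+3.
\]

In this range there are only primary obstructions. The operations $\omega_{2j}$ with $j>n$ vanish on $B_0(n)$, so they define a map $C\to\prod_{j>n}\Sigma^{j\rho}H$. Filter the source by the $C^j$ and the target by its finite subproducts. On the $j$th quotients, the map in underlying homology is the $2j$-fold suspension of the inclusion $H_*B(j)^e\to H_*H\F$. It is injective, and it is an isomorphism through degree $3j$. So the cofiber has $(3n+3)$-connected underlying spectrum. By (F3), it suffices to show that $\omega_{2j}x=0$ for all $j>n$.

Apply Lemma~\ref{lem:gysin}(b) with $W$ itself, to get $\tilde x\in\HZ_{V^*}(Y^E)$ mapping to $x$. Since $V^*\leq V_{2n+2}$, Theorem~\ref{thm:spaces} gives $\omega_{2j}\tilde x=0$ for $j>n+1$. On free spaces, $\omega_{2n+2}$ in degree $V^*$ is dual to an operation
\[
\vartheta\in H^{4n+4}(BG\times K(\F,2n+2);\F),
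\]
and $\vartheta\equiv\Sq^{2n+2}\iota=\iota^2$ modulo $t$. By Proposition~\ref{prop:corner}(a), $\vartheta$ vanishes on reductions of integral classes of order $2$. The coefficients here are untwisted, so $\Sq^1\vartheta=0$. The differential $\Sq^1$ is exact on the ideal $(t)$, by the K\"unneth theorem. Hence $\vartheta\equiv\iota^2$ modulo the image of $\Sq^1$.

Let $\mathsf u$ be the Thom class of the oriented bundle $E/G$, whose top Stiefel--Whitney class is $t^{2c}$. Every reduced cohomology class of $Y^E/G$ has the form $\alpha\mathsf u$, and
\[
(\alpha\mathsf u)^2=\alpha^2t^{2c}\mathsf u=\Sq^1(\alpha^2t^{2c-1}\mathsf u).
\]
So $\vartheta$ takes values in the image of $\Sq^1$, which pairs trivially with the integral class $\tilde x$. Thus $\omega_{2n+2}\tilde x=0$. The $\omega_{2j}$ are stable operations, so they all kill $x$, and $x$ lifts to $B_0(n)$.
\end{proof}

\begin{rmk}
The degree in Theorem~\ref{thm:int}(iv) lies outside the range in (iii), so the characterization uses a property special to the spaces $P^r$. We do not know whether (i) and (iii) alone determine $B_0(n)$.
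\end{rmk}

\end{document}
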